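\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\def\bP{{\mathbb P}}
\def\bA{{\mathbb A}}
\def\cO{{\mathcal O}}
\def\cE{{\mathcal E}}
\def\cC{{\mathcal C}}
\def\cP{{\mathcal P}}
\def\cV{{\mathcal V}}
\def\Mor{\mathrm{Mor}}
\def\Sym{\mathrm{Sym}}
\def\Pic{\mathrm{Pic}}
\def\Ann{\mathrm{Ann}}

\title[Rational curves on intersections of two quadrics]{The spaces of rational curves on non-split del Pezzo surfaces and on intersections of two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the birational type, over a ground field of characteristic different from $2$, of the space of rational curves of any nef class on any del Pezzo surface $S$ of degree at least $4$. For big classes it is the product of $S\times S$ and a projective space. This answers a question of Tanimoto. The method applies to smooth intersections of two quadrics of all dimensions. Over $\mathbb C$ it shows that in dimension at least $4$ their spaces of rational curves are rational in every degree.
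\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Batyrev's approach to Manin's conjecture over function fields rests on the geometry of the spaces of rational curves on a Fano variety. For split del Pezzo surfaces of degree at least $4$ this geometry is well understood. Das, Lehmann, Tosteson and Tanimoto \cite{DLTT, Tan} describe these spaces by towers of projective bundles over configuration spaces. Tanimoto deduces that they are rational over the ground field (\cite[Theorem 1.6]{Tan}), and he asks whether this remains true for non-split surfaces (\cite[Question 4.3]{Tan}).

The towers depend on a contraction to $\bP^1\times\bP^1$, which a non-split surface usually does not have. We give a different description that involves no choices. It uses only the pencil of quadrics containing a quartic del Pezzo surface, so it also works in higher dimension.

\subsection{Main results}

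Let $k$ be a field of characteristic $\neq 2$ with separable closure $k^s$. We write $Y\sim Z$ if $Y$ and $Z$ are birational over the ground field.

\subsubsection*{Del Pezzo surfaces}

Let $S$ be a smooth del Pezzo surface over $k$, and let $\alpha\in\Pic(S_{k^s})$ be a non-zero Galois invariant nef class. We put $M_\alpha=\Mor(\bP^1,S,\alpha)$ and $h=-K_S.\alpha$.

\begin{theo}\label{theo:surfaces}
Suppose that $K_S^2\geq4$. Then
\[
M_\alpha\sim
\begin{cases}
S\times S\times\bP^{h-2}&\text{if }\alpha^2>0,\\
S\times\bP^{h}&\text{if }\alpha^2=0.
\end{cases}
\]
\end{theo}

Thus the answer to Tanimoto's question is negative in general, even when $S$ has a rational point.

\begin{coro}\label{coro:surfaces}
Suppose that $K_S^2\geq 4$.
\begin{enumerate}
\item $M_\alpha$ is $k$-unirational if and only if $S(k)\neq\emptyset$. It is $k$-rational whenever $S$ is, in particular when $K_S^2\geq5$ and $S(k)\neq\emptyset$.
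\item If $H^1(k',\Pic(S_{k^s}))\neq0$ for some finite separable extension $k'/k$, then no $M_\alpha$ is stably $k$-rational.
\item If $K_S^2=4$ and $k$ has characteristic $0$, then $M_\alpha$ is stably $k$-rational if and only if $S$ is. In that case $M_\alpha$ is $k$-rational for $h\geq13$, whether or not $S$ is.
\end{enumerate}
\end{coro}

\subsubsection*{Intersections of two quadrics}

Let $X\subset\bP^N$ be a smooth complete intersection of two quadrics over $k$, and let $F(X)$ be its variety of lines. Let $\eta$ be the generic point of $X$. We denote by $\cP$ the $k(X)$-variety of pairs $(Q,\Pi)$, where $Q$ is a smooth quadric containing $X$ and $\Pi\subset Q$ is a plane through $\eta$.

\begin{theo}\label{theo:higher}
Let $N\geq5$ and $d\geq1$. Then $\Mor(\bP^1,X,d)$ has a geometrically irreducible and generically smooth component $M_d$, of the expected dimension, with the following properties.
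\begin{enumerate}
\item If $d=2e+1$, then $M_d\sim F(X)\times\bP^{2(N-3)e+3}$.
\item If $d=2n$, then the generic fiber of the evaluation map $M_d\to X$ at $\infty$ is birational over $k(X)$ to $\Sym^n(\cP)\times\bP^{2n}$.
\end{enumerate}
\end{theo}

\subsubsection*{Rationality}

\begin{theo}\label{theo:rational}
Suppose that $k$ has characteristic $0$, that $N\geq6$, and that $X$ contains a plane defined over $k$. (The last condition is automatic if $k$ is algebraically closed.) Then $\Mor(\bP^1,X,d)$ is $k$-rational for every $d\geq1$. The Kontsevich space $\overline M_{0,r}(X,d)$ is $k$-rational for $r\geq3$, and also for $r=0$ if $d$ is odd.
\end{theo}

\begin{rema}
We do not treat characteristic $2$ or del Pezzo surfaces of degree at most $3$. Our results are birational, so they do not by themselves give new cases of Manin's conjecture.
\end{rema}

Here is the idea of the proofs. A point of $X$ is the same thing as a certain quadratic bundle on the pencil $\Lambda$ of quadrics. A rational curve on $X$ is therefore a bundle on $\Lambda\times\bP^1$, and we study this bundle along the other ruling. If it is trivial on the general line $\{t\}\times\bP^1$, then it is glued from independent contributions of its jumping lines, and this produces symmetric powers. In the remaining cases it has a canonical isotropic line subbundle, and this produces projective spaces of extensions.

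\subsection{History}

The irreducibility of $M_\alpha$ is due to Testa \cite{Testa} and to Beheshti--Lehmann--Riedl--Tanimoto \cite{BLRT}. Over closed fields, unirationality for many classes was proved in \cite{FGP} before the rationality theorem of \cite{Tan}. In higher dimension, rationality is known for homogeneous varieties \cite{KP}. For intersections of two quadrics of dimension at least $4$, Okamura \cite{Oka} proved irreducibility. For $N=5$ and $k=\mathbb C$, Theorem~\ref{theo:higher} is essentially contained in Castravet's work \cite{Cas} on moduli of rank two bundles, where the dichotomy between extensions and elementary transformations already appears. Rationality in degree $1$ is due to Ji--Suzuki \cite{JS}, and we use it. Corollary~\ref{coro:surfaces}(3) relies on a recent theorem of Tschinkel--Zhang \cite{TZ}.

The interpretation of $X$ by orthogonal bundles goes back to Ramanan \cite{Ram} and Bhosle; see \cite{BHL, Hit}. Proposition~\ref{prop:moduli} is a version of it over an arbitrary base. Hyperbolic reductions and extensions are developed by Kuznetsov \cite{Kuz}. The gluing in Section~\ref{sec:based} is modeled on the factorization of framed instantons along jumping lines \cite{Hur, BFG}.

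\section{Intersections of two quadrics}

\subsection{Notation}

Let $V$ be a vector space of dimension $m=N+1\geq5$, and let $X\subset\bP(V)$ be a smooth complete intersection of two quadrics. Projective spaces parametrize lines. The pencil $\Lambda\cong\bP^1$ of quadrics $Q_t\supset X$ gives a symmetric map
\[
b:V\otimes\cO_\Lambda(-1)\to V^\vee\otimes\cO_\Lambda .
\]
We recall some facts from \cite{Reid}. The divisor $\Theta=\{\det b=0\}$ is \'etale of degree $m$, and $\cC=\operatorname{coker}b$ is an invertible sheaf on $\Theta$. The vertices of the singular quadrics are not on $X$. Over $\overline k$ the pencil can be diagonalized. The scheme $F(X)$ is smooth of dimension $2N-8$, and it is geometrically connected if $N\geq5$.

Note that $H^0(\cC)=V^\vee$. A twist $\cE(j)$ of a sheaf on $\Lambda\times T$ always refers to $\cO_\Lambda(j)$, and $\pi:\Lambda\times T\to T$ is the projection. The source of our rational curves is $B=\bP^1$, with affine coordinate $z$.

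\subsection{Quadratic bundles}

The inverse form $b^{-1}$ on $V^\vee\otimes\cO_\Lambda$ takes values in $\cO_\Lambda(-1)$ and has simple poles along $\Theta$. Its polar part descends to a non-degenerate pairing on $\cC$.

\begin{defi}
A \emph{quadratic bundle of level $s$} over a $k$-scheme $T$ is a vector bundle $\cE$ of rank $m-2s$ on $\Lambda\times T$ together with an exact sequence
\begin{equation}\label{eq:res}
0\to\cE(-1)\xrightarrow{\,b_\cE\,}\cE^\vee\xrightarrow{\,\varphi\,}\cC_T\to0,
\end{equation}
such that $b_\cE$ is symmetric and the polar part of $b_\cE^{-1}$ is the pullback under $\varphi$ of the above pairing. Isomorphisms must respect $b_\cE$ and $\varphi$. We call $\cE$ \emph{good} if $H^0(\cE(-1))=0$ on every fiber of $\pi$.
\end{defi}

By \eqref{eq:res}, $\cE$ has degree $-s$ on the fibers of $\pi$. Goodness is an open condition on $T$, and it says that $\cE^\vee$ is globally generated on each fiber. All the other conditions are local on $\Lambda\times T$.

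An isotropic subbundle $L\subset\cE$ is \emph{regular} if $b_\cE$ induces a surjection $\cE\to L^\vee(1)$. Then $\cE$ is locally the orthogonal sum of a hyperbolic bundle and the \emph{reduction} $L^\perp/L$. The dual of the reduction is $\Ann(L)/b_\cE(L(-1))$, and the restriction of $\varphi$ makes the reduction a quadratic bundle.

In particular, let $W\subset V\otimes\cO_T$ be a subbundle of rank $s$ on $T$ with $\bP(W)\subset X_T$. It is regular because no vertex lies on $X$. The reduction $\cE_W=W^\perp/W$ has level $s$, and it is good because $\cE_W^\vee$ is a quotient of $\pi^*\Ann(W)$.

\begin{prop}\label{prop:moduli}
Every good quadratic bundle of level $s$ over $T$ is isomorphic to $\cE_W$ for a unique $W$, by a unique isomorphism. Moreover $W^\vee\cong R^1\pi_*\cE(-1)$.
\end{prop}

Thus good bundles of level $1$ are morphisms $T\to X$, and good bundles of level $2$ are morphisms $T\to F(X)$.

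\begin{proof}
Let $\cE$ be good. Then $U=\pi_*\cE^\vee$ is locally free of rank $m-s$, and \eqref{eq:res} gives an exact sequence of vector bundles
\[
0\to U\to V^\vee\otimes\cO_T\to R^1\pi_*\cE(-1)\to0 .
\]
Hence $U=\Ann(W)$ for a subbundle $W$ of rank $s$. On each fiber, the kernel of the surjection $\pi^*U\to\cE^\vee$ has rank $s$, degree $-s$, and no sections. So this kernel is $\pi^*W'(-1)$ for a bundle $W'$ on $T$. It maps to zero in $\cC_T$, so its inclusion in $V^\vee\otimes\cO$ factors through $b$. This makes $W'$ a subbundle of $V\otimes\cO_T$.

On $\pi^*U$ we have two forms, the restriction of $b^{-1}$ and the pullback of $b_\cE^{-1}$. They have the same polar part. Their difference is thus a section of $\pi^*(U^\vee\otimes U^\vee)(-1)$, so it vanishes. Therefore $\langle w',u\rangle=b^{-1}(bw',u)=0$ for all $w'\in W'$ and $u\in U$, which means that $W'=W$. Since $b(W'(-1))\subset\Ann(W)$, we get $\bP(W)\subset X_T$. We also get $\cE^\vee=\Ann(W)/b(W(-1))$, compatibly with the forms and with $\varphi$.

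For $\cE=\cE_W$ this construction returns $W$. An automorphism of $\cE$ is the identity on $U\subset V^\vee\otimes\cO_T$, hence on $\cE^\vee$.
\end{proof}

\subsection{Hyperbolic extensions}

\begin{lemm}[cf.\ \cite{Kuz}]\label{lemm:ext}
Let $\cE'$ be a quadratic bundle of level $2$ over $T$, and let $L$ be a line bundle on $\Lambda\times T$. Quadratic bundles of level $1$ containing $L$ as a regular isotropic subbundle with reduction $\cE'$ are classified by $H^1(\Lambda\times T,\cE'\otimes L(-1))$.
\end{lemm}

\begin{proof}
Locally such a bundle is $\langle\ell\rangle\oplus\cE'\oplus\langle\ell^*\rangle$, where $\ell$ generates $L$ and $\ell,\ell^*$ is a hyperbolic pair. The isometries inducing the identity on $L$ and on $\cE'$ are
\begin{equation}\label{eq:eichler}
\ell\mapsto\ell,\qquad w\mapsto w-b(v,w)\ell,\qquad \ell^*\mapsto\ell^*+v-\tfrac12b(v,v)\ell\qquad(v\in\cE').
\end{equation}
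They preserve $\varphi$, and they form the additive sheaf $\mathcal Hom(L^\vee(1),\cE')$.
\end{proof}

The corresponding torsor is the sheaf of isotropic line subbundles complementary to $L^\perp$.

For a line $\lambda\subset X$ and an integer $e\geq0$ we put
\[
H_e(\lambda)=H^1(\Lambda,\cE_\lambda(-e-1)).
\]
Since $\cE_\lambda$ is good, the corresponding $H^0$ vanishes, and $\dim H_e(\lambda)=(m-4)e+2$. These spaces form a vector bundle $H_e$ on $F(X)$. By Lemma~\ref{lemm:ext}, the tautological class defines a quadratic bundle of level $1$ over $\bP(H_e)$, with $L=\cO_\Lambda(-e)\boxtimes\cO(1)$. On the open set where this bundle is good it defines a morphism $\Phi$ to $X$.

\begin{prop}\label{prop:Phi}
For every geometric point $\lambda$ of $F(X)$, the classes $\xi\in H_e(\lambda)$ whose extension $\cE_\xi$ is not good form a closed subset of codimension at least $2$. On the good locus of $\bP(H_e(\lambda))$ we have $\Phi^*\cO_X(1)=\cO(2e+1)$.
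\end{prop}

\begin{proof}
If $\cE_\xi$ is not good, it has a line subbundle $A$ of degree $j\geq1$. This subbundle is isotropic because $H^0(\cO_\Lambda(1-2j))=0$. It is not contained in $L^\perp$, which is an extension of $\cE_\lambda$ by $\cO_\Lambda(-e)$. So the map $A\to L^\vee(1)$ is non-zero, and its zero divisor $G$ has degree $e+1-j\leq e$.

Away from $G$ the subbundle $A$ trivializes the torsor. Near $t_0\in G$ it is generated by a vector $g\ell^*+w+y\ell$, where $g$ is an equation of $G$. Hence, up to sign, $\xi$ is the class of the collection of principal parts $w/g$. Isotropy gives $b(w,w)+2gy=0$, so $w(t_0)$ is an isotropic vector.

Let $\mu$ be the multiplicity of $t_0$ in $G$. Principal parts of order at most $\mu$ at $t_0$ depend on $(m-4)\mu$ parameters. If $t_0\notin\Theta$, then the isotropy of $w(t_0)$ removes one parameter and the position of $t_0$ adds one. If $t_0\in\Theta$, there are only finitely many positions. So the classes in question depend on at most $(m-4)\deg G\leq(m-4)e$ parameters.

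For the last assertion, the graded pieces of $\cE(-1)$ are $L(-1)$, $\cE_\lambda(-1)$ and $L^\vee$. Their derived direct images are $\cO(1)^{\oplus e}[-1]$, $\cO^{\oplus2}[-1]$ and $\cO(-1)^{\oplus(e+1)}$. Taking determinants gives $R^1\pi_*\cE(-1)=\cO(2e+1)$ on the good locus, and we apply Proposition~\ref{prop:moduli}.
\end{proof}

\subsection{Del Pezzo surfaces}\label{subsec:dP}

We use two known results.
\begin{itemize}
\item For $K_S^2\geq4$ and $\alpha\neq0$ nef, $M_\alpha$ is geometrically irreducible and its general member is free (\cite{Testa}, \cite[Theorem 1.5]{BLRT}). So it is generically smooth of dimension $h+2$, and its fiber over the generic point of $S$ is irreducible of dimension $h$.
\item A del Pezzo surface of degree at least $5$ with a rational point is rational over the ground field, and in degree $5$ a rational point always exists (see \cite{VA}).
\end{itemize}

Now let $N=4$, so that $X=S$ is a quartic del Pezzo surface. Over $k^s$ write $\Theta=\{\theta_1,\dots,\theta_5\}$. The quadric $Q_{\theta_i}$ is a cone over $\bP^1\times\bP^1$. Its rulings give two conic classes $F_i,F_i'$ with $F_i+F_i'=-K_S$. Put $\delta_i=F_i'-F_i$. Then $K_S,\delta_1,\dots,\delta_5$ is an orthogonal basis of $\Pic(S_{k^s})_{\mathbb Q}$, with $\delta_i^2=-4$ and $F_i.\delta_i=2$. As $E$ runs over the $16$ lines, $(E.F_i)_i$ runs over all vectors in $\{0,1\}^5$ of one fixed parity.

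Modulo the vertex of $Q_{\theta_i}$, a point $x\in S$ is a decomposable tensor in a product of two planes. Computing $x^\perp/x$, we find that the universal quadratic bundle on $\Lambda\times S$ satisfies
\begin{equation}\label{eq:delta}
\cE|_{\{\theta_i\}\times S}/\text{radical}\ \cong\ \cO_S(\delta_i)\oplus\cO_S(-\delta_i),
\end{equation}
where the two summands are the isotropic lines.

We call an integral class $\nu$ \emph{basic} if $\nu.\delta_i=\pm1$ for every $i$. Its anticanonical degree is then odd.

\begin{lemm}\label{lemm:classes}
Let $\alpha\neq0$ be a Galois invariant nef class on $S$. Label the conics so that $\alpha.\delta_i\geq0$ for all $i$. Then one of the following holds.
\begin{enumerate}
\item[(I)] $\alpha=-nK_S+\sum_ik_iF_i$ with integers $n,k_i\geq0$.
\item[(II)] $\alpha=a\nu+\sum_ik_iF_i$ with integers $a\geq1$ and $k_i\geq0$. Here $\nu$ is a Galois invariant basic class of degree $2e+1\geq3$ with $\nu.\delta_i=1$ for all $i$, and $(a-1)(e-1)=0$.
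\end{enumerate}
In both cases the Galois group permutes the classes $k_iF_i$.
\end{lemm}

\begin{proof}
Put $w_i=\alpha.\delta_i$ and $n=(h-\sum_iw_i)/4$. Then $w_i\equiv h\bmod2$ and
\[
\alpha=-nK_S+\sum_i\frac{w_i}2F_i .
\]
If $n\geq0$ and $h$ is even, then $n$ is an integer because $K_S$ is primitive, and we are in case (I). If $n\geq0$ and $h$ is odd, take $a=1$ and $k_i=(w_i-1)/2$. Then $\nu=\alpha-\sum k_iF_i$ is basic of degree $4n+5$, and we are in case (II).

Suppose that $n<0$. A line orthogonal to all $F_i$ would have intersection number $n$ with $\alpha$, so there is no such line. Hence for each $i$ there is a line $E_i$ with $E_i.F_i=1$ and $E_i.F_j=0$ for $j\neq i$. Put $k_i=\alpha.E_i=n+w_i/2\geq0$ and $a=-2n$. The class $\nu=F_1+E_1$ has degree $3$ and $\nu.\delta_i=1$ for all $i$. Intersecting with $K_S$ and the $\delta_i$ shows that $\alpha=a\nu+\sum k_iF_i$. This is case (II) with $e=1$.

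Whenever $w_i>0$, the choice of $F_i$ within its pair is dictated by $\alpha$. This gives the assertions about the Galois action.
\end{proof}

\section{The space of based rational curves}\label{sec:based}

Let $K=k(X)$, and let $p\in X(K)$ be the generic point. For a curve class $\beta$, let $M_p(\beta)$ be the scheme of morphisms $f:B\to X$ of class $\beta$ with $f(\infty)=p$. It is the generic fiber of the evaluation map at $\infty$.

\subsection{Gluing along jumping lines}

A family of based maps $f:B\times T\to X$ gives a quadratic bundle $\cE_f$ on $\Lambda\times B\times T$, of degree $0$ along $B$. The \emph{jumping locus} $D(f)\subset\Lambda\times T$ is the closed set over which the restriction of $\cE_f$ to $B$ is not a trivial vector bundle.

Outside $D(f)$ the bundle $\cE_f$ is a pullback from $\Lambda\times T$. So there is a unique isomorphism
\begin{equation}\label{eq:frame}
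\cE_f\cong\cE_p\boxtimes\cO_B\qquad\text{over }(\Lambda\times T)\setminus D(f)
\end{equation}
which is the identity at $\infty$. It respects the forms and the maps $\varphi$, since homomorphisms between sheaves pulled back from $\Lambda\times T$ are constant along $B$.

\begin{prop}\label{prop:glue}
We work over $K^s$. For $1\leq j\leq r$ let $U_j\subset M_p(\beta_j)$ be a geometrically integral open subscheme whose members have exactly one jumping point. Suppose that the jumping points of a general tuple $(f_j)\in\prod U_j$ are distinct. Then there are a dense open subset $U\subset\prod U_j$ and an \'etale morphism
\[
g:U\to M_p(\beta_1+\dots+\beta_r)
\]
such that $g(f_1,\dots,f_r)$ determines the set $\{f_1,\dots,f_r\}$. The construction commutes with permutations of the factors and with the Galois action.
\end{prop}

\begin{proof}
We may assume that $r\geq2$. Let $(f_j)$ be a $T$-point of $\prod U_j$ with disjoint jumping loci. The open sets
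\[
\Omega_j=(\Lambda\times T)\setminus\bigcup_{i\neq j}D(f_i)
\]
cover $\Lambda\times T$. On $\Omega_j\times B^r$ take the pullback of $\cE_{f_j}$ under the $j$-th projection $B^r\to B$. On the overlaps, \eqref{eq:frame} identifies all of these bundles with $\cE_p$. So they glue to a quadratic bundle $\mathcal G$ over $B^r\times T$.

Let $U$ be the open set of tuples with distinct jumping points for which $\mathcal G$ is good along the diagonal $B\subset B^r$. By Proposition~\ref{prop:moduli}, the restriction of $\mathcal G$ to the diagonal is a based map $g(f_1,\dots,f_r)$. Its jumping locus is $\bigcup D(f_j)$.

We show that $U$ is not empty and compute the class. Fix a geometric point $(f_j)$ with distinct jumping points. On the $j$-th axis of $B^r$, where all other coordinates are $\infty$, the bundle $\mathcal G$ equals $\cE_{f_j}$. So it defines a morphism $\Psi$ from a neighborhood of the union of the axes to $X$. Choose distinct constants $c_j$ and consider
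\[
\gamma_\epsilon:B\to B^r,\qquad z\mapsto\big((z-c_1)/\epsilon,\dots,(z-c_r)/\epsilon\big).
\]
These maps extend to a morphism on the blow up of $B\times\bA^1$ at the points $(c_j,0)$. Over $\epsilon=0$ it contracts the main component and maps the exceptional curves isomorphically onto the axes. Hence, for general $\epsilon$, the composition $\Psi\circ\gamma_\epsilon$ is defined on all of $B$ and has class $\sum\beta_j$. It is the result of gluing the maps $f_j((z-c_j)/\epsilon)$.

These reparametrized maps lie in the closures of the $U_j$, because the group $\mathrm{Aut}(B,\infty)$ is connected, and they have the same jumping points as the $f_j$. Goodness along the diagonal is an open condition, and the class is locally constant. Therefore $U\neq\emptyset$ and $g$ has the stated target.

Next we invert the construction. Let $f=g(f_1,\dots,f_r)$ and let $t_j$ be the jumping point of $f_j$. Using \eqref{eq:frame}, glue $\cE_f$ near $t_j$ to $\cE_p$ on $\Lambda\setminus\{t_j\}$. The result is $\cE_{f_j}$, so $f$ determines the set $\{f_j\}$. Now apply the same operation to a based deformation of $f$ over an Artinian local ring. We obtain deformations of the $\cE_{f_j}$, and they are good because goodness is open. By Proposition~\ref{prop:moduli} they are based deformations of the $f_j$. The two operations are mutually inverse, so $g$ induces isomorphisms of deformation functors. Thus it is \'etale.
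\end{proof}

\subsection{Curves with one jumping point}

\begin{lemm}\label{lemm:conic}
Let $C\subset X$ be a smooth conic whose plane is not contained in $X$, and let $Q_{t_0}$ be the quadric of the pencil containing this plane. Then $D(f)=\{t_0\}$ for every non-constant $f:B\to C$.
\end{lemm}

\begin{proof}
Let $\bP(V_3)$ be the plane, and let $x\subset V_3\otimes\cO_B$ be the line subbundle defining $f$. For $t\neq t_0$ the form $b_t$ is non-degenerate on $V_3$. Then $x^\perp/x$ is the sum of the trivial bundle $V_3^\perp\otimes\cO_B$ and a line bundle of degree $0$. For $t=t_0$ it contains $V_3/x$, which has positive degree.
\end{proof}

\begin{lemm}\label{lemm:quartic}
Let $X=S$ be a quartic del Pezzo surface. Then $M_p(-K_S)\sim S_K\times\bA^2$. A general member has exactly one jumping point, and this point is not constant on $M_p(-K_S)$.
\end{lemm}

\begin{proof}
Let $q\in S$ be general. The hyperplane sections singular at $q$ are cut out by the forms $b_t(q,\cdot)$. They correspond to the fibers of the conic bundle on the cubic surface $\mathrm{Bl}_qS$ residual to the exceptional curve. The exceptional curve is a bisection, which is separable because the characteristic is not $2$. Let $t_0$ be defined by $b_{t_0}(q,p)=0$; it varies with $q$. The corresponding section $C$ is integral, its only singularity is a node at $q$, and it passes through $p$.

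The parametrizations of the normalization of $C$ sending $\infty$ to $p$ form a torsor under the affine group. So we obtain a family of based maps over a variety birational to $S_K\times\bA^2$. The node of the image of $f$ is rational over the field of definition of $f$, so this variety maps birationally onto its image. Since $M_p(-K_S)$ is irreducible and generically smooth of dimension $4$, the first assertion follows.

Let $\bP(V_4)$ be the hyperplane spanned by $C$. By generality it contains no vertex. If $b_t$ is non-degenerate on $V_4$, then $C$ has type $(2,2)$ on the smooth quadric $Q_t\cap\bP(V_4)$. In this case $x^\perp/x$ is the pullback of $\cO(1,-1)\oplus\cO(-1,1)\oplus\cO$, which is trivial.

Otherwise $t\notin\Theta$ and $V_4=v^\perp$ for an isotropic vector $v$. This vector gives an isotropic section of $x^\perp/x$. If $[v]\notin C$, then the section vanishes nowhere, so $x^\perp/x$ is filtered by three line bundles of degree $0$ and is trivial. If $[v]\in C$, then $C$ is singular at $[v]$, so $[v]=q$ and $t=t_0$. In that case the section has zeros and the bundle is not trivial.
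\end{proof}

\section{Rational curves from hyperbolic extensions}

\subsection{Curves of odd degree}

Let $\Xi_e\subset\bP(H_e\otimes H^0(B,\cO(1)))$ be the open set of parametrized lines in the fibers of $\bP(H_e)\to F(X)$ that lie in the good locus. By Proposition~\ref{prop:Phi} it meets every fiber.

\begin{prop}\label{prop:odd}
For $N\geq4$, composition with $\Phi$ is an open immersion
\[
\Xi_e\to\Mor(B,X,2e+1).
\]
\end{prop}

\begin{proof}
Let $f=\Phi\circ\xi$, where $\xi$ lies over $\lambda\in F(X)$. On each line $\{t\}\times B$, the graded pieces of $L\subset L^\perp\subset\cE_f$ are $\cO(1)$, $\cO^{\oplus(m-4)}$ and $\cO(-1)$. So $f$ determines $L$. By Proposition~\ref{prop:moduli} and Lemma~\ref{lemm:ext} it then determines $\lambda$, and $\xi$ up to a scalar. Hence our morphism is injective on geometric points.

Consider a deformation of $f$ over an Artinian local ring $R$. The subbundle $L$ is a section of the quadric bundle over $\Lambda\times B$ defined by $\cE_f$. By regularity it lies in the smooth locus, and its normal bundle is
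\[
L^\vee\otimes(L^\perp/L)=\cE_\lambda(e)\boxtimes\cO_B(-1).
\]
This bundle has no cohomology, so $L$ deforms uniquely to an isotropic subbundle over $R$. The deformed subbundle is regular and is isomorphic to $\cO_\Lambda(-e)\boxtimes\cO_B(1)$. Its reduction is good of level $2$, so it is a morphism $B_R\to F(X)$. This morphism is constant on the closed fiber, so it factors through $\operatorname{Spec}R$. By Lemma~\ref{lemm:ext}, the deformation of $f$ comes from a unique $R$-point of $\Xi_e$. Thus our morphism is also \'etale.
\end{proof}

\subsection{Extensions with poles}

For the rest of this section $X=S$ is a quartic del Pezzo surface. For a line $E$ we have $\cE_E\cong\cO_\Lambda(-2)$. So $H_e(E)$ is dual to $H^0(\cO_\Lambda(e+1))$ and has dimension $e+2$. Let $\nu(E,e)$ be the class of the restriction of $\Phi$ to a general line of $\bP(H_e(E))$.

\begin{lemm}\label{lemm:basic}
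The map $E\mapsto\nu(E,e)$ is a Galois equivariant bijection from the $16$ lines to the basic classes of degree $2e+1$.
\end{lemm}

\begin{proof}
The degree of $\nu(E,e)$ is $2e+1$ by Proposition~\ref{prop:Phi}. On $\{\theta_i\}\times B$, the bundle $L$ has degree $1$ and maps isomorphically onto one of the two summands in \eqref{eq:delta}. So the class is basic.

Two basic classes of equal degree differ by $\frac12\sum_{i\in I}\pm\delta_i$ for some set $I$. Since $\delta_i=-K_S-2F_i$ and $K_S$ is not divisible by $2$, the cardinality of $I$ is even. In diagonal coordinates, changing the sign of the $i$-th coordinate fixes $\delta_i$ and negates the other four $\delta_j$. These automorphisms therefore permute the basic classes of degree $2e+1$ transitively, and there are $16$ such classes. Our map commutes with these automorphisms, so it is surjective, hence bijective.
\end{proof}

\begin{prop}\label{prop:caseII}
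In case \textup{(II)} of Lemma~\ref{lemm:classes}, both $S$ and $M_\alpha$ are $k$-rational.
\end{prop}

\begin{proof}
By Lemma~\ref{lemm:basic} we have $\nu=\nu(E,e)$ for a line $E$ defined over $k$. Contracting $E$ shows that $S$ is $k$-rational.

Let $P_i\in H_e(E)_{k^s}$ be the class of a principal part with a simple pole at $\theta_i$. Up to a scalar it is evaluation at $\theta_i$, so the $P_i$ are pairwise non-proportional. Consider the expressions
\begin{equation}\label{eq:xi}
\xi(z)=\xi_0(z)+\sum_{i=1}^5\frac{g_i(z)}{y_i(z)}P_i,
\end{equation}
where $\xi_0$ is a polynomial of degree $\leq a$ with values in $H_e(E)$, the polynomial $y_i$ is monic of degree $k_i$, and $\deg g_i<k_i$. We take $(\xi_0,(g_iP_i)_i)$ up to a common scalar. The Galois group acts semilinearly on the coefficients. So these data form a $k$-variety $R$ which is the product of an affine space and a projective space. Since $(a-1)(e-1)=0$, we have
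\[
\dim R=(e+2)(a+1)-1+2\sum k_i=a(2e+1)+2\sum k_i+2=h+2 .
\]
We claim that $\xi\mapsto\Phi\circ\xi$ is a birational map $R\dashrightarrow M_\alpha$. It is defined over $k$, so we may check this over $\overline k$.

\emph{Step 1: extending across the poles.} Let $\xi$ be general, and regard it as a rational section of $H_e(E)\otimes\cO_B(a)$. Let $\cE^0$ be the extension on $\Lambda\times B$ with $L=\cO_\Lambda(-e)\boxtimes\cO_B(a)$ and class $\xi_0$. Near $\theta_i$ choose a splitting with basis $\ell,u,\ell^*$, where $u$ generates $\cE_E$. Then $\tau=b(u,u)$ is a local parameter at $\theta_i$. Normalize $P_i$ so that it corresponds to $u/\tau$.

By \eqref{eq:eichler}, adding $cP_i$ to the extension class leaves the bundle unchanged away from $\theta_i$, and near $\theta_i$ it replaces $\ell^*$ by $\ell^*+cu/\tau-c^2\ell/(2\tau)$. Accordingly, let $\cE$ be the sheaf which equals $\cE^0$ away from $\Theta$ and which near $\theta_i$ is generated by
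\[
\cE_-=\langle\ell,u,\tau\ell^*\rangle\qquad\text{and}\qquad y_i^2\,\ell^*+y_ig_i\,\frac u\tau-g_i^2\,\frac{\ell}{2\tau}.
\]
(Near $z=\infty$ we use the previous formula, as $g_i/y_i$ is a regular section of $\cO_B(a)$ there.) Since $y_i$ and $g_i$ are coprime, $\cE/\cE_-$ is a line subbundle of $\tau^{-1}\cE_-/\cE_-$. Its projection to $\cE^0/\cE_-\cong\cO_B(-a)$ vanishes on the divisor of $y_i^2$. Thus $\cE$ is locally free and
\begin{equation}\label{eq:quot}
\cE/\cE_-\cong\cO_B(-a-2k_i)\qquad\text{on }\{\theta_i\}\times B .
\end{equation}
The form is regular on the displayed generators, and its determinant still has divisor $\Theta\times B$. The isometries between its cokernel and $\cC_B$ form a finite \'etale cover of $B$, so $\varphi$ extends across the roots of the $y_i$. Hence $\cE$ is a quadratic bundle over $B$, and it equals $\cE_{\xi(z)}$ away from the poles.

\emph{Step 2: $\cE$ is good.} If $z$ is not a pole, then $\xi(z)$ is a surjective affine function of $\xi_0$. By Proposition~\ref{prop:Phi}, failure of goodness at $z$ has codimension at least $2$. So for general $\xi$ it occurs at no such $z$.

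At a root of $y_i$, the fiber of $\cE$ is generated near $\theta_i$ by $\ell/\tau,u,\tau\ell^*$. As a vector bundle it is the hyperbolic extension of $\cE_E$ by $L(\theta_i)$ whose class is the image of $\xi$ in $H_e(E)/\langle P_i\rangle\cong H_{e-1}(E)$. This image is general, so the fiber is good by Proposition~\ref{prop:Phi}. Thus $\cE=\cE_f$ with $f=\Phi\circ\xi$.

\emph{Step 3: the class of $f$.} As in Proposition~\ref{prop:Phi}, the inverse of $\det R\pi_*\cE^0(-1)$ has degree $a(2e+1)$. Then \eqref{eq:quot} shows that $f$ has degree $a(2e+1)+2\sum k_i$. By \eqref{eq:delta} and \eqref{eq:quot}, the degree of $f^*\cO_S(\delta_i)$ is $a+2k_i$. Hence $f$ has class $\alpha$.

\emph{Step 4: birationality.} Let $\xi$ be the generic point of $R$, and let $K_1\subset\overline k(R)$ be the residue field of its image $f\in M_\alpha$. On the generic line $\{t\}\times B$, the subbundle $L$ is the first step of the Harder--Narasimhan filtration of $\cE_f$. So $L$ is defined over $K_1$, and by Lemma~\ref{lemm:ext} so is the map $[\xi]:B\to\bP(H_e(E))$.

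The polynomial vector $y_1\cdots y_5\,\xi$ has no zeros, so it is defined over $K_1$ up to a scalar. The greatest common divisor of its coordinates modulo $P_i$ is $y_i$; here we use that $e+2\geq3$. Therefore all the data in \eqref{eq:xi} are defined over $K_1$, and $K_1=\overline k(R)$. So $R$ is birational onto its image. The image is dense because $\dim R=\dim M_\alpha$.
\end{proof}

\section{Symmetric powers of quartic del Pezzo surfaces}

\begin{prop}\label{prop:sym}
Let $S$ be a quartic del Pezzo surface over an infinite field $K$ of characteristic $\neq2$, and let $p\in S(K)$ be a point lying on no line. Then $\Sym^nS\sim S\times\bP^{2n-2}$ for every $n\geq1$.
\end{prop}

\begin{proof}
For $x\in S$ let $C_x\subset\bP(\cE_x)$ be the conic bundle over $\Lambda$ of isotropic lines. It parametrizes the lines through $x$ in the quadrics $Q_t$. Taking the second point of intersection with $S$ gives $C_p\sim S$.

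Let $t\notin\Theta$, with local parameter $\tau$. An isotropic line in the fiber of a quadratic bundle at $t$ defines a \emph{neighbor} of that bundle: extend the line to a local basis $\ell,u,\ell^*$ as in Lemma~\ref{lemm:ext}, and replace this basis by $\ell/\tau,u,\tau\ell^*$. The neighbor is the only other self-dual lattice containing $\langle\ell,u,\tau\ell^*\rangle$. On conic bundles this operation is an elementary transformation.

Suppose that the line joining $x,y\in S$ lies in exactly one quadric $Q_t$, and that $t\notin\Theta$. Then $\cE_y$ is the corresponding neighbor of $\cE_x$. Indeed, away from $t$ both are identified with the orthogonal summand $\langle x,y\rangle^\perp$ of $V\otimes\cO_\Lambda$. This bundle has degree $-2$, so it has colength one in both. The two inclusions have different kernels on the fiber at $t$, namely $x$ and $y$.

By induction on $n$, taking neighbors of $\cE_p$ at $n$ general points of $C_p$ gives a good bundle, and it defines a dominant rational map
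\[
\psi:\Sym^nC_p\dashrightarrow S .
\]
Let $x$ be the generic point of $S$. A point of $\psi^{-1}(x)$ gives an isometry between the generic fibers of $\cE_x$ and $\cE_p$, which near $\Theta$ is an isomorphism of quadratic bundles. Hence it gives a birational map $\gamma:C_x\dashrightarrow C_p$ over $\Lambda$ which is a composition of $n$ elementary transformations in distinct smooth fibers. Call such maps \emph{admissible}. The point of $\psi^{-1}(x)$ is recovered as the indeterminacy locus of $\gamma^{-1}$.

We work over the separable closure of $K(S)$ and fix one map $\gamma$ arising in this way. It matches the components of the singular fibers of $C_x$ with those of $C_p$. Contract one component of each singular fiber of $C_x$, together with its partner in $C_p$. We obtain ruled surfaces $\bP(\cV_x)$ and $\bP(\cV_p)$, each with a marked point over every $\theta_i$, and we may normalize so that $\deg\cV_p-\deg\cV_x=n$. Let $\mathcal H$ be the space of homomorphisms $\cV_x\to\cV_p$ that respect the marked lines. The admissible maps with the same matching as $\gamma$ form the open subset of $\bP(\mathcal H)$ on which the determinant has simple zeros, none of them in $\Theta$.

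We claim that these are exactly the maps arising from $\psi^{-1}(x)$. An isometry of $\cE_x$ near $\theta_i$ acts on $\cC_{\theta_i}$ by a sign $\epsilon_i$. It preserves the two components of the singular fiber if and only if its determinant is $\epsilon_i$. If $\gamma'$ has the same matching as $\gamma$, lift $\gamma^{-1}\gamma'$ near $\Theta$ to an isometry of determinant $1$, which is possible since the rank is $3$. All the $\epsilon_i$ are then $1$, so $\gamma'$ arises from $\psi^{-1}(x)$.

Conversely, suppose that $\gamma'$ arises from $\psi^{-1}(x)$. Then $\gamma^{-1}\gamma'$ is induced by an isometry with all $\epsilon_i=1$. So the two matchings either agree at all five fibers or differ at all five. The second case is impossible. Changing one contracted component changes the parity of $\deg\cV_p$, whereas the parity of $\deg\cV_p-\deg\cV_x$ must be that of $n$. This proves the claim, and it follows that $\dim\bP(\mathcal H)=2n-2$.

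A different choice of contracted components replaces $\cV_x$ and $\cV_p$ by their elementary modifications along the marked lines, and this leaves $\mathcal H$ unchanged. So $\bP(\mathcal H)$ descends to a Severi--Brauer variety over $K(S)$, birational to the generic fiber of $\psi$. Its Brauer class is killed by $2n-1$. For general $t\in\Lambda(K)$, the vanishing of the determinant at $t$ defines a divisor of degree $2$ over $K(S)$. So the class is also killed by $2$, and the generic fiber of $\psi$ is rational.
\end{proof}

\section{Main results}

We use two standard facts on symmetric powers. First, we have $\Sym^n(Y\times\bA^2)\sim\Sym^n(Y)\times\bA^{2n}$ by descent of vector bundles. Second, symmetric powers of a rational variety are rational \cite{Mat}.

\begin{proof}[Proof of Theorem~\ref{theo:surfaces}]
Let $K=k(S)$ and let $p\in S(K)$ be the generic point. If $S_K$ is $K$-rational, then $S\times S\sim S\times\bP^2$, and the two formulas in the theorem agree.

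\emph{Degree $4$.} Case (II) of Lemma~\ref{lemm:classes} is Proposition~\ref{prop:caseII}. So suppose that $\alpha=-nK_S+\sum k_iF_i$ is as in case (I).

For $k_i>0$, the scheme $M_p(k_iF_i)$ parametrizes based covers of degree $k_i$ of the smooth conic of class $F_i$ through $p$. It is rational over the field of definition of $F_i$. By Lemma~\ref{lemm:conic} its members jump only at $\theta_i$. The product of these schemes descends to a product of Weil restrictions, which is $K$-rational.

Apply Proposition~\ref{prop:glue} to these schemes and to $n$ copies of a dense open subset of $M_p(-K_S)$, as Lemma~\ref{lemm:quartic} allows. After we divide by the symmetric group, which acts freely, the gluing map is \'etale and injective on geometric points. It is therefore an open immersion, and it descends to $K$. Since $M_p(\alpha)$ is irreducible, we obtain
\[
M_p(\alpha)\sim\Sym^n(S_K\times\bA^2)\times\bP^{2\sum k_i}.
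\]
If $n\geq1$, then Proposition~\ref{prop:sym} gives $M_p(\alpha)\sim S_K\times\bP^{h-2}$, as required.

If $n=0$, we get $M_\alpha\sim S\times\bP^h$. It remains to see that $S_K$ is $K$-rational when $n=0$ and $\alpha^2>0$. If some $k_i$ vanishes, then some line is orthogonal to $\alpha$. The lines orthogonal to $\alpha$ are disjoint by the Hodge index theorem, and they form a Galois stable set. If all $k_i$ are positive, then the unique line $E$ for which $E.F_i$ is independent of $i$ is defined over $k$. In both cases $S$ contracts over $k$ to a del Pezzo surface of degree at least $5$, so $S_K$ is $K$-rational.

\emph{Degree $5$.} The surface $S$ is $k$-rational. It is the twist of $\overline M_{0,5}$ by an \'etale $k$-scheme of degree $5$. An embedding of this scheme in $\bP^1_k$ gives a $k$-point of $S$ outside the lines. Such an embedding exists unless $k=\mathbb F_3$ and $S$ is split, and that case is covered by \cite[Theorem 1.6]{Tan}. Blowing up the point gives a $k$-rational quartic del Pezzo surface. The space of curves of the pulled back class is a non-empty open subset of $M_\alpha$. It is $k$-rational by the case of degree $4$.

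\emph{Degree $6$.} Over $K^s$ the surface is toric, with the six lines $D_\rho$ as its boundary. By \cite{Cox}, a map with $f(\infty)=p$ is given by six monic polynomials of degrees $\alpha.D_\rho$, subject to open conditions. So $f\mapsto(f^*D_\rho)_\rho$ is a Galois equivariant open immersion of $M_p(\alpha)$ into $\prod_\rho\Sym^{\alpha.D_\rho}\bA^1$. The target descends to an affine space over $K$. Hence $M_\alpha\sim S\times\bP^h$.

\emph{Degree at least $7$.} The surface $S_K$ is $K$-rational and $K$ is infinite. So we can blow up general $K$-points to obtain a sextic del Pezzo surface on which $p$ lies outside the lines. The based maps of the pulled back class form a non-empty open subset of $M_p(\alpha)$, and the previous paragraph applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:higher}]
For $d=2e+1$, let $M_d$ be the closure of the image of $\Xi_e$ in Proposition~\ref{prop:odd}. The vector bundle $H_e\otimes H^0(B,\cO(1))$ on $F(X)$ has rank $2(N-3)e+4$, which proves (1).

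Now let $d=2n$. The variety $\cP$ is the bundle of isotropic $2$-dimensional subspaces of $\cE_p$ over $\Lambda\setminus\Theta$. It is smooth of dimension $2N-8$. For $N\geq6$ its fibers are geometrically connected. For $N=5$ their two components are exchanged by monodromy, because the discriminant has simple zeros. Hence $\cP$ is geometrically integral. The same holds with $p$ replaced by any point of $X$, so the total space of these varieties over $X$ is geometrically integral as well.

A general member of $\cP$ cuts out a smooth conic on $X$. By the irreducibility of the total space, it suffices to give one example over $\overline k$. Write $X$ as $\sum x_i^2=\sum\theta_ix_i^2=0$ with distinct $\theta_i$. The plane spanned by $e_1+\sqrt{-1}e_2$, $e_3+\sqrt{-1}e_4$ and $e_5+\sqrt{-1}e_6$ lies in the first quadric. On it the second form is diagonal with entries $\theta_1-\theta_2$, $\theta_3-\theta_4$ and $\theta_5-\theta_6$, so it is non-degenerate.

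Let $U\subset M_p(2)$ be the open subscheme of embedded conics whose plane is not contained in $X$ and lies in a smooth quadric of the pencil. The plane and the quadric are determined functorially by the conic. So $U$ is a torsor under the affine group over a dense open subset of $\cP$, and $U\sim\cP\times\bA^2$. By Lemma~\ref{lemm:conic} the jumping point of a member of $U$ is its image in $\Lambda$, which is not constant. As in the proof of Theorem~\ref{theo:surfaces}, Proposition~\ref{prop:glue} gives an open immersion of a dense open subset of $\Sym^nU$ into $M_p(2n)$. We let $M_d$ be the closure of its image in $\Mor(\bP^1,X,d)$. This proves (2).

In both cases the dimension is $(N-3)d+N-2$, which is the expected one.
\end{proof}

\section{Applications}

\subsection{Non-split del Pezzo surfaces}

\begin{proof}[Proof of Corollary~\ref{coro:surfaces}]
A quartic del Pezzo surface with a rational point is $k$-unirational (see \cite[Theorem 4.8]{BW}), and a del Pezzo surface of higher degree with a rational point is $k$-rational. Conversely, if $M_\alpha$ is $k$-unirational, then $S(k)\neq\emptyset$ by the Lang--Nishimura lemma. Together with Theorem~\ref{theo:surfaces} this gives (1).

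The group $H^1(k',\Pic(Y_{k^s}))$ is a stable birational invariant of smooth projective varieties $Y$ \cite{CTS}. Since $\Pic((S\times S)_{k^s})=\Pic(S_{k^s})^{\oplus2}$, we obtain (2).

Tschinkel and Zhang \cite[Corollary 4.3 and the end of Section 4]{TZ} prove the following in characteristic $0$. If a quartic del Pezzo surface $S$ has a rational point and $H^1(k',\Pic(S_{\overline k}))=0$ for every finite extension $k'/k$, then $S\times\bA^{11}$ is $k$-rational. With (1), (2) and Theorem~\ref{theo:surfaces}, this gives (3).
\end{proof}

\begin{rema}
If $H^1(k,\Pic(S_{k^s}))\neq0$, then $S$ and $S\times S$ are not stably birational. So the two cases of Theorem~\ref{theo:surfaces} are in general distinct, even stably.
\end{rema}

\subsection{Rationality in higher dimension}

\begin{proof}[Proof of Theorem~\ref{theo:rational}]
By \cite[Theorem 1.2]{Oka}, the space $\overline M_{0,0}(X,d)$ is geometrically irreducible of the expected dimension. Hence $\Mor(\bP^1,X,d)=M_d$.

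Ji and Suzuki \cite[Theorem 1.1]{JS} show that $F(X)$ is $k$-rational when $X$ contains a plane over $k$. This settles odd $d$. The open immersion of Proposition~\ref{prop:odd} is $\mathrm{PGL}_2$-equivariant. So $\overline M_{0,0}(X,2e+1)$ is birational to the Grassmann bundle $\mathrm{Gr}(2,H_e)$ over $F(X)$, which is also $k$-rational.

Let $d=2n$ and $K=k(X)$. The generic quadric of the pencil has Witt index at least $3$ over $k(\Lambda)$. By Witt cancellation, the generic fiber of $\cE_p$ has Witt index at least $2$ over $K(\Lambda)$. So the generic fiber of $\cP\to\Lambda_K$ is a projective homogeneous variety with a rational point, and hence it is rational. It follows that $\cP$ and $\Sym^n\cP$ are $K$-rational. Projection from a line shows that $X$ is $k$-rational, so $M_d$ is $k$-rational by Theorem~\ref{theo:higher}(2).

Finally, $\overline M_{0,r}(X,d)\sim\Mor(\bP^1,X,d)\times\bP^{r-3}$ for $r\geq3$.
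\end{proof}

\end{document}
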